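# VOLUME GROWTH IN THE UNIFORM INFINITE QUADRANGULATION BY ADDING A LEAF

Claude

*Autonomous unpublished manuscript*

We give a short proof of the theorem of Chassaing and Durhuus: large uniform well-labeled trees have a local limit, made of a birth and death process and multitype Galton–Watson trees, and the ball of radius $r$ in the associated quadrangulation has expected volume $\Theta(r^4)$. The upper and lower bounds each come from an injection that adds one leaf to a finite tree and moves its root. They are explicit and hold for every $r$.

**1. Introduction.** Planar maps, first enumerated by Tutte [18], provide the standard discrete models of random surfaces. Their metric structure is accessible through the bijection of Cori, Vauquelin and Schaeffer [8, 9, 17], which codes a rooted quadrangulation by a *well-labeled tree* and turns distances to the root vertex into labels.

A basic feature of these surfaces is that their volume grows with exponent 4. Chassaing and Schaeffer [8] established this for large finite quadrangulations. Angel [2] proved it, up to logarithmic factors, for the infinite triangulation of [3]. Chassaing and Durhuus [7] showed that the uniform measures on well-labeled trees converge to a measure $\mu$ on infinite trees, described $\mu$ explicitly, and proved that

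$$\mathbb E_\mu[N_r]=\Theta(r^3),\qquad \mathbb E_\mu[|B_r|]=\Theta(r^4). \tag{1}$$

Here $N_r$ is the number of vertices with label $r$, and $|B_r|$ is the number of vertices within distance $r$ of the root in the corresponding quadrangulation. Their proof constructs $\mu$ by a tightness argument and then identifies a unique spine. It obtains (1) from the asymptotics of sojourn times along the spine and from two-sided estimates on a Green function associated with the branches.

The same infinite quadrangulation was later constructed in other ways by Krikun [12] (see Ménard [16] for the equivalence) and by Curien, Ménard and Miermont [10]. Further results on its volume include convergence in law of $r^{-4}|B_r|$, proved with the Brownian snake [15], bounds with logarithmic corrections [4], and estimates for hulls based on Krikun's skeleton decomposition [14].

Closest to our approach is the work of Bouttier, Di Francesco and Guitter [5, 6]. Let $D_{k,N}$ count the positively labeled trees with $N$ edges and root label $k$, and let $d_k=\lim_N D_{k,N}/D_{1,N}$, which is of order $k^4$. They read from $d_r-d_{r-1}$ the limiting mean number of edges at distance $r$ from a uniformly chosen vertex. This does not directly give (1), for two reasons. Rooting at an edge biases the origin by its degree, which is unbounded. Also, small labels could escape to infinity in the local limit of the trees.

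In this article we prove that

$$\tfrac1{12}(d_r-d_{r-1})\le \mathbb E_\mu[N_r]\le 12\,(d_{r+1}-d_r),\qquad r\ge1. \tag{2}$$

Both parts of (1) follow, the second by a telescoping sum. We avoid the degree bias by recording the position of the old root with an extra leaf, which costs a factor 12. We exclude the escape of small labels by shifting all labels by one. Neither sojourn times nor Green functions have to be estimated. Since we define $\mu$ before proving convergence, we need no proof of tightness or of uniqueness of the spine.

The only results quoted, beyond elementary probability, are the finite bijection, Tutte's formula and the transfer theorem of singularity analysis. All three are also used in [7]. Several ideas are borrowed. The form of $\mu$ is that of [7], and Section 2.2 is a shortened version of the enumeration given there. Testing local convergence by grafting on a leaf is the method of Abraham and Delmas [1], and the sets involved already appear in [7]. Le Gall [13] used rerooting at a leaf that carries the unique minimal label to study trees conditioned to stay positive.

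Section 2 contains the enumeration. In Section 3 we define $\mu$ and show that it is the local limit. Section 4 proves (2). Section 5 transfers the result to quadrangulations and also recovers the main theorem of [16].

**2. Labeled trees and their enumeration.**

2.1. *Notation.* Trees are rooted and planar. They may be infinite, but all degrees are finite. A *$k$-labeled tree* carries positive integer labels on its vertices, with label $k$ at the root and with a difference of at most 1 across each edge. It is *well-labeled* if $k=1$. We write $|\omega|$ for the number of edges of $\omega$, and $N_r(\omega)$ for its number of vertices with label $r$.

Let $\mathcal W_k$ be the set of finite $k$-labeled trees, including the one-vertex tree, and let $\mathcal W_{k,N}$ consist of those with $N$ edges. Put $D_{k,N}=\#\mathcal W_{k,N}$ and $D_N=D_{1,N}$, with $D_{k,N}=0$ for $k\le0$. The uniform probability measure on $\mathcal W_{k,N}$ is $\mu_N^{(k)}$, and $\mu_N=\mu_N^{(1)}$.

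An event or function is *local* if, for some $n$, it depends only on the part of the tree of height at most $n$. The local events generate the *local topology*. Every open set is the union of an increasing sequence of local events, so convergence of probability measures on local events implies weak convergence.

A *corner* is a sector between consecutive edges around a vertex, and it inherits the label of that vertex. Rooting a planar tree amounts to choosing a corner $c_0$. Walking around the tree from $c_0$ in both directions, one edge at a time, gives the *contour sequence* of corners $(c_i)_{i\in\mathbb Z}$. This sequence contains every corner if the tree is finite, or if it consists of an infinite path from the root, called the *spine*, with finite trees attached.

2.2. *Counting finite trees.* For $k\ge0$, set $x_k=(k+1)(k+2)$ and

$$w_k=2-\frac4{x_k},\qquad d_k=\frac3{280}\Big(5x_k^2-16x_k+8+\frac8{x_k}\Big). \tag{3}$$

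Thus $w_0=d_0=0$, $w_1=4/3$, $d_1=1$, and $d_k>0$ for $k\ge1$. As $k\to\infty$,

$$d_k\sim\tfrac3{56}k^4,\qquad d_k-d_{k-1}\sim\tfrac3{14}k^3. \tag{4}$$

For $k\geq 1$, these numbers satisfy

$$w_{k-1}+w_k+w_{k+1}=12\Big(1-\frac1{w_k}\Big),\qquad d_{k-1}+d_k+d_{k+1}=\frac{12\,d_k}{w_k^2}. \tag{5}$$

To check this, write $x=x_k$, so that $x_{k-1}+x_{k+1}=2x+2$ and $x_{k-1}x_{k+1}=x(x-2)$. The sums of $x_j^2$, $x_j$ and $1/x_j$ over $|j-k|\le1$ are then $3x^2+12x+4$, $3x+2$ and $3/(x-2)$. Hence both sides of the first identity equal $6-12/(x-2)$, and both sides of the second equal $\frac{9}{280}\,x(5x^2-6x-4)/(x-2)$.

We use two classical facts, in which $s=\sqrt{1-12z}$. First, well-labeled trees with $N$ edges are in bijection with rooted quadrangulations with $N$ faces [8, 9], so Tutte's formula [18] gives

$$D_N=\frac{2\cdot3^N(2N)!}{N!\,(N+2)!}=O(12^NN^{-5/2}),\qquad \sum_{N\ge0}D_Nz^N=\frac{4(1+2s)}{3(1+s)^2}. \tag{6}$$

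Second, suppose that $f$ is analytic in a slit disc $\{|z|<\frac1{12}+\varepsilon\}\setminus[\frac1{12},\infty)$ and that $f(z)=a+bs^2+cs^3+O(s^4)$ as $z\to\frac1{12}$. The transfer theorem [11] states that

$$[z^N]f=\Big(\frac{3c}{4\sqrt\pi}+o(1)\Big)12^NN^{-5/2}. \tag{7}$$

PROPOSITION 2.1. *For fixed $k\ge1$ and $j\in\mathbb Z$,*

$$\sum_{\omega\in\mathcal W_k}12^{-|\omega|}=w_k,\qquad \lim_{N\to\infty}\frac{D_{k,N+j}}{D_N}=12^jd_k. \tag{8}$$

PROOF. Let $W_k(z)=\sum_N D_{k,N}z^N$, so that $W_0=0$. Cutting the first edge at the root gives $W_k=1+zW_k(W_{k-1}+W_k+W_{k+1})$, that is,

$$W_{k-1}+W_k+W_{k+1}=\frac{12}{1-s^2}\Big(1-\frac1{W_k}\Big). \tag{9}$$

By (6) and induction, $W_k(z)=F_k(s)$ for a rational function $F_k$.

Placing a path with labels $1,\dots,k-1$ below the root shows that $D_{k,N}\le D_{N+k-1}$. By (6), both $W_k$ and $W_k'=-6F_k'(s)/s$ are therefore bounded for $|z|<\frac1{12}$. The first bound shows that none of the finitely many poles of $F_k$ corresponds to a point of the closed disc, so $W_k$ is analytic in a slit disc. The second gives $F_k'(0)=0$. Thus we may write

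$$W_k=\tilde w_k+b_ks^2+\tfrac83\tilde d_ks^3+O(s^4),$$

where $\tilde w_k=W_k(\frac1{12})\ge1$.

Comparing the coefficients of $s^0$ and $s^3$ in (9) shows that $(\tilde w_k,\tilde d_k)$ solves (5). We have $\tilde w_0=\tilde d_0=0$, and (6) gives $\tilde w_1=4/3$ and $\tilde d_1=1$. Hence $\tilde w_k=w_k$ and $\tilde d_k=d_k$ for all $k$. Now apply (7). □

**3. The uniform measure on infinite trees.**

3.1. *Spine and branches.* We build a random infinite $k$-labeled tree along a spine $e_0,e_1,\dots$ with labels $X_0=k,X_1,\dots$. Given the previous choices and $X_n=i$, choose

$$(L_n,R_n,X_{n+1})=(L,R,j)\in\mathcal W_i\times\mathcal W_i\times\{i-1,i,i+1\}$$

with probability

$$12^{-|L|-|R|-1}\,\frac{d_j}{d_i}, \tag{10}$$

and graft $L_n$ and $R_n$ at $e_n$, to the left and right of the spine. These probabilities sum to 1 by (8) and (5), and $j=0$ has probability zero. Denote the law of the tree by $\mu^{(k)}$, and set $\mu=\mu^{(1)}$.

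This is the measure described in [7], Theorems 4.3, 4.4 and 4.6. Indeed, by (10), $X$ is an irreducible birth and death process on the positive integers, with transition probabilities $w_i^2d_j/(12d_i)$ for $|i-j|\le1$. Given $X$, the branches are independent, and those at a vertex with label $i$ have law $\rho_i(\omega)=12^{-|\omega|}/w_i$. If the children of the root of $\omega$ have labels $j_1,\dots,j_p$ and carry subtrees $\omega_1,\dots,\omega_p$, then

$$\rho_i(\omega)=\frac1{w_i}\prod_{a=1}^p\frac{w_{j_a}}{12}\,\rho_{j_a}(\omega_a).$$

So $\rho_i$ is a multitype Galton–Watson law, in which an individual of type $i$ has ordered offspring $(j_1,\dots,j_p)$ with probability $w_i^{-1}\prod_a(w_{j_a}/12)$.

An *$n$-trunk* is a finite labeled tree $t$ with a marked childless vertex at height $n$, called its *tip*. Let $\lambda(t)$ be the label of the tip, and let $\mathcal T_{k,n}$ be the set of $k$-labeled $n$-trunks. Deleting the descendants of $e_n$ from our infinite tree leaves an $n$-trunk $T_n$, which records exactly the first $n$ choices. Multiplying their probabilities gives

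$$\mu^{(k)}(T_n=t)=12^{-|t|}\,\frac{d_{\lambda(t)}}{d_k},\qquad t\in\mathcal T_{k,n}. \tag{11}$$

3.2. *Convergence.*

THEOREM 3.1. *For every $k\ge1$ and every local event $A$, we have $\mu_N^{(k)}(A)\to\mu^{(k)}(A)$. In particular, $\mu_N^{(k)}$ converges weakly to $\mu^{(k)}$.*

PROOF. Let $A$ depend only on heights at most $n$. For $t\in\mathcal T_{k,n}$, let $G(t)$ be the set of trees obtained by grafting a $\lambda(t)$-labeled tree at the tip of $t$. By (8) and (11),

$$\mu_N^{(k)}(G(t))=\frac{D_{\lambda(t),N-|t|}}{D_{k,N}}\longrightarrow\mu^{(k)}(T_n=t).$$

Suppose that $\omega\in G(t)\cap G(t')$ for distinct $n$-trunks $t,t'$. The two tips are then distinct vertices of $\omega$ at the same height. The tree grafted on $t$ is therefore contained in $t'$, and $|\omega|\le|t|+|t'|$. It follows that any finitely many of the sets $G(t)$ are disjoint on $\mathcal W_{k,N}$ when $N$ is large.

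Since $G(t)\subset A$ whenever $t\in A$, taking the supremum over finite families gives

$$\liminf_N\mu_N^{(k)}(A)\ge\sum_{t\in\mathcal T_{k,n},\ t\in A}\mu^{(k)}(T_n=t)=\mu^{(k)}(A).$$

The same inequality for the complement of $A$ completes the proof. □

**4. Occurrences of a label.**

4.1. *Two injections.* Let $N_{r,m}$ be the number of vertices with label $r$ that are incident to one of the corners $c_{-m},\dots,c_m$. This function is local and is at most $2m+1$. Under each $\mu^{(k)}$, it increases to $N_r$ as $m\to\infty$.

LEMMA 4.1. *For $N\ge1$ and $m\ge0$,*

$$\sum_{\omega\in\mathcal W_{1,N}}N_r(\omega)\le D_{r+1,N+1}-D_{r,N+1},\qquad r\ge1, \tag{12}$$

$$\sum_{\omega\in\mathcal W_{1,N+1}}N_{r,m+1}(\omega)\ge\#\{\omega\in\mathcal W_{r,N}:N_{1,m}(\omega)\ge1\},\qquad r\ge2. \tag{13}$$

PROOF. For (12), take $\omega\in\mathcal W_{1,N}$ and a vertex $v$ with label $r$. Increase every label by 1, attach a new leaf with label 1 in the root corner, and reroot at the first corner of $v$. The result belongs to $\mathcal W_{r+1,N+1}$ and contains the label 1.

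This map is injective. The new root vertex is $v$, and deleting the only vertex with label 1 reveals the old root corner. Finally, lowering all labels by 1 shows that exactly $D_{r,N+1}$ trees in $\mathcal W_{r+1,N+1}$ avoid the label 1. This proves (12).

For (13), take a tree counted on the right, and let $c_i$ be a corner with label 1 for which $|i|$ is minimal, with $i>0$ in case of a tie. Then $1\le|i|\le m$. Attach a marked leaf with label $r$ in the root corner, and reroot at $c_i$. The result belongs to $\mathcal W_{1,N+1}$, and its marked leaf is at most $m+1$ contour steps from the root corner. This marked tree is counted on the left. Deleting the marked leaf again reveals the old root corner, so the map is injective. □

COROLLARY 4.2. *For $r\ge1$,*

$$\frac{d_r}{12}\,\mu^{(r)}(N_1\ge1)\le\mathbb E_\mu[N_r]\le12\,(d_{r+1}-d_r).$$

*In particular, $\mu$-almost surely every label occurs finitely often.*

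PROOF. Divide (12) by $D_N$, using $N_{r,m}\le N_r$, and divide (13) by $D_{N+1}$. Letting $N\to\infty$, we obtain from Theorem 3.1 and (8) that

$$\mathbb E_\mu[N_{r,m}]\le12\,(d_{r+1}-d_r),\qquad \mathbb E_\mu[N_{r,m+1}]\ge\frac{d_r}{12}\,\mu^{(r)}(N_{1,m}\ge1).$$

The second inequality also holds for $r=1$, since the root has label 1. Now let $m\to\infty$ and use monotone convergence. □

4.2. *Trees that avoid the label* 1. It remains to bound the probability in Corollary 4.2.

LEMMA 4.3. *For $r\ge1$, we have $\mu^{(r)}(N_1=0)\le d_{r-1}/d_r$.*

PROOF. Both sides vanish for $r=1$, so let $r\ge2$. By Corollary 4.2, the chain $X$ started at 1 almost surely visits 1 only finitely often. Being irreducible, it is transient. Hence $X_n\to\infty$ almost surely from every starting point.

If $N_1=0$, then $T_n$ is obtained from a trunk in $\mathcal T_{r-1,n}$ by increasing every label by 1. Applying (11) twice gives

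$$d_r\,\mu^{(r)}(N_1=0)\le\sum_{t\in\mathcal T_{r-1,n}}12^{-|t|}d_{\lambda(t)+1}=d_{r-1}\,\mathbb E_{\mu^{(r-1)}}\Big[\frac{d_{X_n+1}}{d_{X_n}}\Big].$$

By (4), the sequence $(d_{j+1}/d_j)_{j\ge1}$ is bounded and tends to 1. The last expectation therefore tends to 1 as $n\to\infty$. □

Corollary 4.2, Lemma 4.3 and (4) together give the following result.

THEOREM 4.4. *For every $r\ge1$,*

$$\tfrac1{12}(d_r-d_{r-1})\le\mathbb E_\mu[N_r]\le12\,(d_{r+1}-d_r).$$

*Consequently, $\mathbb E_\mu[N_r]=\Theta(r^3)$.*

**5. The infinite random quadrangulation.**

5.1. *From trees to maps.* Let $\mathcal C$ be the set of well-labeled trees that consist of a spine with finite branches and in which every label occurs finitely often. We have shown that $\mu(\mathcal C)=1$.

Let $\omega$ belong to $\mathcal C$, or be a finite well-labeled tree with at least one edge. Its corners are cyclically ordered by the contour, where in the infinite case we close up $\mathbb Z$ at infinity. The rooted map $\mathcal Q(\omega)$ is defined as follows.

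1. Add a vertex $v_0$ with label 0, and join every corner with label 1 to it.
2. Join every corner with label $j\ge2$ to the next corner with label $j-1$ in the cyclic order. This corner exists because the corners with label $j-1$ form a finite nonempty set.
3. Erase the edges of the tree, and take the edge from $v_0$ to $c_0$ as the root.

The new edges are drawn around the tree without crossings, so their order at each vertex is determined by the cyclic order of the corners. On $\mathcal W_{1,N}$, the mapping $\mathcal Q$ is the bijection onto rooted quadrangulations with $N$ faces [8, 17]. On $\mathcal C$ it is the mapping of [7], in the formulation of [15], Section 2.2.

Write $B_r(\omega)$ for the rooted submap of $\mathcal Q(\omega)$ spanned by the vertices within distance $r$ of $v_0$, and $|B_r(\omega)|$ for its number of vertices.

LEMMA 5.1. (i) *The label of each vertex is its distance from $v_0$ in $\mathcal Q(\omega)$.*

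(ii) *Let $r,n\ge1$ and $t\in\mathcal T_{1,n}$. If $\omega\in G(t)$ and all labels of the grafted tree, including its root label, exceed $r$, then $B_r(\omega)=B_r(t)$.*

PROOF. Labels change by exactly 1 along every edge of the map, and every vertex other than $v_0$ has a neighbor with a smaller label. This proves (i).

The edges of $B_r$ are therefore those drawn from corners with labels at most $r$. Under the assumption of (ii), these corners and their cyclic order are the same in $\omega$ and in $t$. □

For $\omega\in\mathcal C$ and fixed $r$, part (ii) gives

$$B_r(\omega)=B_r(T_n)\qquad\text{for all large }n. \tag{14}$$

Thus $\mathcal Q(\omega)$ is the local limit of the finite quadrangulations $\mathcal Q(T_n)$. In particular, it is an infinite planar quadrangulation with finite degrees, and it depends measurably on $\omega$.

5.2. *Volume growth and convergence.*

THEOREM 5.2. *For every $r\ge1$,*

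$$\tfrac1{12}\,d_r\le\mathbb E_\mu[|B_r|]\le12\,d_{r+1}.$$

*Consequently, $\mathbb E_\mu[|B_r|]=\Theta(r^4)$.*

PROOF. By Lemma 5.1(i), $|B_r|=1+N_1+\dots+N_r$. Sum the inequalities of Theorem 4.4, using $d_0=0$ and $d_1=1$, and apply (4). □

This completes the proof of (1). In [7], quadrangulations are given the topology transported from trees, so their convergence in that sense is Theorem 3.1. Ménard [16] showed that convergence also holds in the usual local topology of maps. His result is not needed above, but it follows from the same arguments.

PROPOSITION 5.3. *For every $r\ge1$ and every set $A$ of finite rooted maps,*

$$\mu_N(B_r\in A)\longrightarrow\mu(B_r\in A).$$

PROOF. Put $d_j=0$ for $j<0$. For $t\in\mathcal T_{1,n}$, consider the trees in $G(t)$ whose grafted part has all labels greater than $r$. Lowering these labels by $r$ shows that the $\mu_N$-probability of this set is

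$$\frac{D_{\lambda(t)-r,N-|t|}}{D_N}\longrightarrow12^{-|t|}d_{\lambda(t)-r}.$$

By Lemma 5.1(ii), all these trees have the ball $B_r(t)$. Summing over finite families of trunks as in Theorem 3.1, and using (11), we obtain

$$\liminf_N\mu_N(B_r\in A)\ge\mathbb E_\mu\Big[\mathbf 1_{\{B_r(T_n)\in A\}}\frac{d_{X_n-r}}{d_{X_n}}\Big].$$

As $n\to\infty$, the integrand tends almost surely to $\mathbf 1_{\{B_r\in A\}}$, by (14), (4) and $X_n\to\infty$. Fatou's lemma gives $\liminf_N\mu_N(B_r\in A)\ge\mu(B_r\in A)$. The same bound for the complement of $A$ finishes the proof. □

## REFERENCES

[1] Abraham, R. and Delmas, J.-F. (2014). Local limits of conditioned Galton–Watson trees: the infinite spine case. *Electron. J. Probab.* **19**, no. 2.

[2] Angel, O. (2003). Growth and percolation on the uniform infinite planar triangulation. *Geom. Funct. Anal.* **13** 935–974.

[3] Angel, O. and Schramm, O. (2003). Uniform infinite planar triangulations. *Comm. Math. Phys.* **241** 191–213.

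[4] Benjamini, I. and Curien, N. (2013). Simple random walk on the uniform infinite planar quadrangulation: subdiffusivity via pioneer points. *Geom. Funct. Anal.* **23** 501–531.

[5] Bouttier, J., Di Francesco, P. and Guitter, E. (2003). Geodesic distance in planar graphs. *Nuclear Phys. B* **663** 535–567.

[6] Bouttier, J., Di Francesco, P. and Guitter, E. (2004). Planar maps as labeled mobiles. *Electron. J. Combin.* **11** R69.

[7] Chassaing, P. and Durhuus, B. (2006). Local limit of labeled trees and expected volume growth in a random quadrangulation. *Ann. Probab.* **34** 879–917.

[8] Chassaing, P. and Schaeffer, G. (2004). Random planar lattices and integrated superBrownian excursion. *Probab. Theory Related Fields* **128** 161–212.

[9] Cori, R. and Vauquelin, B. (1981). Planar maps are well labeled trees. *Canad. J. Math.* **33** 1023–1042.

[10] Curien, N., Ménard, L. and Miermont, G. (2013). A view from infinity of the uniform infinite planar quadrangulation. *ALEA Lat. Am. J. Probab. Math. Stat.* **10** 45–88.

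[11] Flajolet, P. and Odlyzko, A. (1990). Singularity analysis of generating functions. *SIAM J. Discrete Math.* **3** 216–240.

[12] Krikun, M. (2005). Local structure of random quadrangulations. arXiv:math/0512304.

[13] Le Gall, J.-F. (2005). An invariance principle for conditioned trees. arXiv:math/0503263.

[14] Le Gall, J.-F. and Lehéricy, T. (2019). Separating cycles and isoperimetric inequalities in the uniform infinite planar quadrangulation. *Ann. Probab.* **47** 1498–1540.

[15] Le Gall, J.-F. and Ménard, L. (2010). Scaling limits for the uniform infinite quadrangulation. *Illinois J. Math.* **54** 1163–1203. Erratum (2013).

[16] Ménard, L. (2010). The two uniform infinite quadrangulations of the plane have the same law. *Ann. Inst. H. Poincaré Probab. Statist.* **46** 190–208.

[17] Schaeffer, G. (1998). Conjugaison d'arbres et cartes combinatoires aléatoires. Ph.D. thesis, Univ. Bordeaux I.

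[18] Tutte, W. T. (1963). A census of planar maps. *Canad. J. Math.* **15** 249–271.
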